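\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\gf}{{\mathbb F}}
\newcommand{\bbA}{{\mathbb A}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\Qt}{\overline{\mathbb Q}_2}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\SL}{{\rm SL}}

\begin{document}

\title{Skew Hadamard Difference Sets from Polynomials of Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Paley difference sets, the Ding--Yuan difference sets and the Ding--Pott--Wang difference sets are the sets of nonzero values of $x^2$, $\calD_5(x^2,u)$ and $\calD_7(x^2,u)$, where $\calD_n(x,u)$ is the Dickson polynomial of order $n$. Ding, Pott and Wang asked which permutation polynomials carry the nonzero squares of $\gf_q$ to a skew Hadamard difference set. We answer this question for all polynomials whose degree is prime to $q$, once $q$ is large compared with the degree. More generally, we show that up to scalars these three families are the only skew Hadamard difference sets that arise from two-to-one polynomials of such degrees. The same restriction holds for Paley type partial difference sets. In characteristic at least $5$ we also settle all permutation polynomials composed of additive and Dickson polynomials. The proof shows that the Fourier transform of the set has a finite monodromy group, and identifies this group by reduction modulo $2$. The orders $5$ and $7$ come from the groups $\SL_2(4)$ and $\SL_2(8)$.
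\end{abstract}

\section{Introduction}\label{sec-intro}

A subset $D$ of a finite abelian group is a {\em difference set} if all nonzero elements of the group have the same number of representations as a difference of two elements of $D$. It is a {\em skew Hadamard difference set} if moreover $D$, $-D$ and $\{0\}$ partition the group. Let $q=p^m$ be an odd prime power and let $\square$ be the set of nonzero squares of $\gf_q$. We write $\psi$ for the canonical additive character of $\gf_q$, $\chi$ for the quadratic character, and $\gamma=\sum_x\chi(x)\psi(x)$ for the Gauss sum. A set $D\subset\gf_q^*$ of size $(q-1)/2$ is a {\em Paley type set} if
$$
\sum_{x\in D}\psi(\beta x)=\frac{-1\pm\gamma}{2}\qquad\textrm{for all }\beta\in\gf_q^*.
$$
For $q\equiv3\pmod4$ these are exactly the skew Hadamard difference sets in $(\gf_q,+)$, and for $q\equiv1\pmod4$ they are the Paley type partial difference sets.

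The basic example is $\square$, due to Paley~\cite{Pal33}. Ding and Yuan~\cite{DY06} found the first new skew Hadamard difference sets, namely $\calD_5(\square,u)$ in $\gf_{3^m}$ with $m$ odd. These come from a planar function, and Weng, Qiu, Wang and Xiang~\cite{WQWX07} extended the argument to all two-to-one planar functions. Ding, Wang and Xiang~\cite{DWX07} obtained further examples as images of $\square$ under the Ree--Tits permutation polynomials. Ding, Pott and Wang~\cite{DPW13} then proved that $\calD_7(\square,u)$ is a skew Hadamard difference set in $\gf_{3^m}$ for $\gcd(m,6)=1$, although $\calD_7(x^2,u)$ is not planar. Constructions of other kinds can be found in~\cite{CF12,FX12,Muzy10}.

The proof in~\cite{DPW13} is a long analysis of ternary carries, and it gives no reason for the order $7$. The authors reported that Dickson polynomials of higher order seem to give nothing new, and they posed the problem of characterizing the permutation polynomials $f$ for which $f(\square)$ is a skew Hadamard difference set. The corresponding problem for planar functions has been studied for polynomials whose degree is small compared with $q$. In that range Leducq~\cite{Led15} and Zieve~\cite{Zie15} classified the planar monomials, and Caullery, Schmidt and Zhou~\cite{CSZ16} obtained partial results on planar polynomials of degree prime to $p$.

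In this paper we solve the problem of Ding, Pott and Wang in the same range, for all degrees prime to $p$. Our result (Theorem~\ref{thm-main}) applies to every two-to-one polynomial, so it covers the construction by planar functions as well as the construction by permutation polynomials. It also covers a large class of polynomials of degree divisible by $p$. Planarity says that a surface has few rational points, whereas the difference set property prescribes the exact values of character sums, and so the methods of~\cite{CSZ16,Led15,Zie15} do not apply directly. We first show that the sums $\sum_w\chi(w)\psi(\beta f(w))$, as a family in $\beta$, have a finite monodromy group. Katz and Tiep~\cite{KT25} have studied such finiteness for families in which coefficients vary independently; here only a common scalar varies. We then use the fact that $\chi$ is trivial modulo $2$. It implies that the monodromy group preserves a $2$-adic lattice whose reduction is almost semisimple, and this forces the group to be almost simple. Reductions of monodromy groups of exponential sums modulo primes have been considered before, for instance by Gabber (see~\cite{Katz88}) and Perret-Gentil~\cite{PG18}. The proof depends on the classification of finite simple groups through Theorems~\ref{thm-fgs} and~\ref{thm-jones} and the structure of outer automorphism groups.

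Section~\ref{sec-pre} collects the tools and proves two auxiliary lemmas. Section~\ref{sec-main} contains the classification, and Section~\ref{sec-con} describes what remains open. The result on lattices is proved in Appendix~\ref{sec-app}.

\section{Preliminaries and some auxiliary results}\label{sec-pre}

Throughout, $k$ is an algebraic closure of $\gf_q$. The phrase ``$q$ is large'' means that $q$ exceeds a bound which depends only on the degree of the polynomial under consideration.

\subsection{Monodromy groups and exceptional polynomials}

Let $h\in\gf_q[w]$ have nonzero derivative. The Galois group of $h(w)-x$ over $k(x)$ is the {\em monodromy group} of $h$. In the Galois group over $\gf_q(x)$, the elements that induce the Frobenius on constants form a coset of it, the {\em Frobenius coset}. The mean number of fixed roots on this coset is $1$. If every element of the coset fixes a root, and hence exactly one, then $h$ is {\em exceptional}. The same definitions apply to covers of curves. The number of rational points in a rational fibre is an average of fixed point numbers over part of the coset, so an exceptional cover is bijective on rational points. The composition factors of an exceptional polynomial are exceptional.

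The Dickson polynomials are defined by $\calD_n(z+u/z,u)=z^n+(u/z)^n$. In particular $\calD_n(x,0)=x^n$, and
\begin{equation}\label{eqn-scale}
b^n\calD_n(x,u)=\calD_n(bx,b^2u).
\end{equation}
For $u\ne0$, the polynomial $\calD_n(x,u)$ permutes $\gf_q$ if and only if $\gcd(n,q^2-1)=1$. We need two known classification results.

\begin{theorem}[{\cite{FGS93}; see \cite[Theorem 1.2]{GZ10} and the text after it}]\label{thm-fgs}
Let $h\in\gf_q[x]$ be indecomposable and exceptional, with solvable monodromy group $H$. Then one of the following holds.
\begin{itemize}
\item[(i)] Up to composition with linear polynomials, $h=\calD_\ell(x,u)$ for an odd prime $\ell\ne p$ and some $u\in\gf_q$.
\item[(ii)] $H=N\rtimes H_1$, where $N$ is a regular elementary abelian $p$-group and $H_1$ is a point stabilizer.
\end{itemize}
\end{theorem}

\begin{theorem}[Feit, Jones~\cite{Jon02}]\label{thm-jones}
A nonsolvable primitive group of degree $n$ that contains an $n$-cycle is $A_n$, $S_n$, ${\rm PSL}_2(11)$ with $n=11$, $M_{11}$ with $n=11$, $M_{23}$ with $n=23$, or a group between ${\rm PGL}_s(r)$ and ${\rm P\Gamma L}_s(r)$ acting on the points of a projective space.
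\end{theorem}

\subsection{Sheaves and the Fourier transform}

Let $\calO$ be the ring of integers of a sufficiently large unramified extension of $\mathbb Q_2$, and let $\gf=\calO/2\calO$. We use sheaves with coefficients in $\Qt$, $\calO$ or $\gf$, over $k$ unless a Frobenius is mentioned. We write $\calL_\chi$ and $\calL_\psi$ for the Kummer and Artin--Schreier sheaves. A Galois representation of the function field of a smooth affine curve $Y$ is identified with its middle extension to $Y$. The {\em drop} of such a sheaf $\calA$ at $y$ is the codimension of the inertia invariants. If $Y$ has genus $g_Y$ and $c_Y$ points at infinity, the Euler characteristic with compact support is
\begin{equation}\label{eqn-gos}
e_c(Y,\calA)=(2-2g_Y-c_Y)\,\rk\,\calA-\sum\textrm{drops}-\sum\textrm{Swan conductors}.
\end{equation}
We call $\calA$ {\em acyclic} if $H^*_c(Y,\calA)=0$. This property passes to direct summands and is unchanged by finite direct images.

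For a sheaf $\calA$ on $\bbA^1$ and a transcendental $\beta$, put
$$
T(\calA)=H^1_c\big(\bbA^1_{\overline{k(\beta)}},\ \calA\otimes\calL_{\psi(\beta x)}\big).
$$
This is a Galois representation of $k(\beta)$, and we denote the inertia groups at $\beta=0,\infty$ by $I_0,I_\infty$. It is the generic stalk of the Fourier transform, which is an exact autoequivalence of the category of perverse sheaves with coefficients in $\Qt$ or in $\gf$. Hence for an irreducible middle extension $\calA$, the representation $T(\calA)$ is irreducible, unless $\calA=\calL_{\psi(cx)}$ with $c\in k$, in which case it is zero. We refer to~\cite{Katz88,Katz90,Lau87} for these facts and for the following case of the stationary phase principle.

\begin{theorem}[{Laumon~\cite{Lau87}; see \cite[Sections 7.4, 7.5]{Katz90}}]\label{thm-sp}
Let $\calA$ be a middle extension $\Qt$-sheaf on $\bbA^1$ with finite monodromy, tame at all finite points, and with all slopes at $\infty$ at most $1$. Up to inverting the tame characters, the following hold.
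\begin{itemize}
\item[(i)] As a representation of $I_\infty$, $T(\calA)$ is the sum of the characters $\calL_{\psi(x\beta)}\otimes\eta$, where $x\in k$ and $\eta$ runs over the nontrivial inertia characters of $\calA$ at $x$, with multiplicity.
\item[(ii)] If $\calA$ is tame at $\infty$ and has no inertia invariants there, then $I_0$ acts on $T(\calA)$ as the sum of the inertia characters of $\calA$ at $\infty$.
\end{itemize}
\end{theorem}

\subsection{The Dickson polynomials and some auxiliary results}

\begin{lemma}\label{lem-solv}
Let $P\in\gf_q[x]$ have degree prime to $p$, and let $q$ be large. If $P$ takes no value more than twice on $\gf_q$, then its monodromy group is solvable.
\end{lemma}

\begin{proof}
Write $P=h\circ P_1$ with $h$ indecomposable. The hypothesis passes to $P_1$, so by induction it suffices to treat $h$. Let $\pi_P$ and $\pi_h$ be the permutation characters. By Chebotarev's theorem, $\pi_P\le2$ on the Frobenius coset, so its mean square there is at most $2$. The inertia group at $\infty$ is cyclic and transitive. Hence $\pi_P$ is multiplicity free on the monodromy group, and the mean square counts its Frobenius-stable constituents. So there is at most one nontrivial stable constituent. As $\pi_h$ is a summand of $\pi_P$, we have $\pi_h=1$ or $\pi_h=\pi_P$ on the coset. In both cases $\pi_h\le2$ there.

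A group containing a full cycle has at most one block system of each size, so $h$ is also indecomposable over $k$. If its monodromy group were not solvable, it would be listed in Theorem~\ref{thm-jones}. But for each group in that list, every coset in its normalizer contains the identity, a transposition or a field automorphism, and this element has at least three fixed points.
\end{proof}

If $f(0)=0$, the stalk of $f_*\gf$ at $0$ is the space of functions on the roots of $f$. We write $\ev$ for evaluation at the root $0$. If $f=f_1\circ f_2$ with $f_2(0)=0$ and $\deg f_2$ odd, then $f_{1*}\gf$ is a direct summand of $f_*\gf$, compatibly with $\ev$.

A {\em dihedral sheaf} with parameter $u\ne0$ is the direct image of a nontrivial Kummer sheaf of odd order under the map $\Gm\to\bbA^1$, $z\mapsto z+u/z$. It is defined over $\calO$. It has rank $2$, it is irreducible modulo $2$, and its finite singularities are $\pm2\sqrt u$, each with drop $1$.

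\begin{lemma}\label{lem-mod2}
Let $f=h_1\circ\cdots\circ h_r$ with $h_i=\calD_{\ell_i}(x,u_i)$, where the $\ell_i\ne p$ are odd primes, $\ell_i\ge5$ whenever $u_i\ne0$, and $u_r\ne0$. Put $f_1=h_1\circ\cdots\circ h_{r-1}$. Then $f_*\gf$ is semisimple, and it is the direct sum of $f_{1*}\gf$ and of nonconstant irreducible sheaves on each of which $\ev\ne0$.
\end{lemma}

\begin{proof}
Let $h=\calD_\ell(x,u)$ be one of the factors. Then $h_*\gf$ is the sum of $\gf$ and of Kummer sheaves (if $u=0$) or dihedral sheaves (if $u\ne0$). Next let $\calA$ be an irreducible acyclic $\gf$-sheaf. We describe $h_*\calA$.

If $u=0$, the cover is Galois of odd degree. So $h_*\calA$ is semisimple, and it is irreducible unless $\calA$ is invariant under multiplication by the group $\mu_\ell$ of $\ell$-th roots of unity.

If $u\ne0$, we claim that either $h_*\calA$ is irreducible, or $\calA$ is dihedral with parameter $u$; in the latter case $h_*\calA$ is a sum of dihedral sheaves. The Galois closure of $h$ is the $z$-line $\Gm$. By (\ref{eqn-gos}), an irreducible acyclic sheaf on $\Gm$ is a Kummer sheaf. So if $\calA$ is induced from $\Gm$, it is dihedral. Otherwise its pullback $\alpha$ to $\Gm$ is irreducible. If $\alpha$ is not invariant under $\mu_\ell$, then $h_*\calA$ is irreducible by Clifford theory. Suppose that $\alpha$ is invariant. The pullback of $h_*\calA$ to $\Gm/\mu_\ell$ is then the sum of the $\ell$ distinct descents of $\alpha$, and the involution of $\Gm/\mu_\ell$ interchanges all but one of them in pairs. Such a pair gives a direct summand of $h_*\calA$ that is induced from $\Gm/\mu_\ell$. This summand is acyclic, so $\alpha$ is a Kummer sheaf. Being of odd order and invariant under $z\mapsto u/z$, it is trivial. Then $\calA$ is constant, a contradiction. This proves the claim, and semisimplicity follows by induction.

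Now start with the dihedral summands of $h_{r*}\gf$, and push them forward by $h_{r-1},\ldots,h_1$ in turn. We show that each irreducible summand $\calA$ met in this way has two properties:
\begin{itemize}
\item[(a)] $\ev\ne0$ on $\calA$;
\item[(b)] for some $x\ne0$, the drop at each of $x$ and $-x$ exceeds the sum of the drops at all other nonzero points.
\end{itemize}
Both hold at the start, since a nonzero submodule of a transitive permutation module has nonzero projection to every coordinate. Suppose they hold for $\calA$, and let $h$ be the next factor.

If $u=0$, then (b) shows that $\calA$ is not invariant under $\mu_\ell$. So $h_*\calA$ is irreducible, and it satisfies (b) with $x^\ell$. If $u\ne0$ and $h_*\calA$ is irreducible, then its drop at each of the two critical values of $h$ is at least $(\ell-1)/(2\ell)\ge2/5$ of its rank. All its drops add up to the rank by (\ref{eqn-gos}), which gives (b). In both cases the stalk of $h_*\calA$ at $0$ has the stalk of $\calA$ at $0$ as a summand, which gives (a). In the remaining case, $\calA$ and each summand $\calB$ of $h_*\calA$ are dihedral, so (b) is clear. The adjunction map $h^*\calB\to\calA$ is generically surjective and both sheaves are lisse at $0$, which gives (a).
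\end{proof}

\section{The classification of skew Hadamard difference sets from polynomials}\label{sec-main}

\subsection{The main theorem and a reduction}

We say that $P\in\gf_q[x]$ {\em represents} a Paley type set $D$ if, on $\gf_q$, it takes each value in $D$ twice and the value $0$ once. For instance, if $f$ is a permutation polynomial with $f(0)=0$ and $f(\square)=D$, then $f(x^2)$ represents $D$. An {\em additive} polynomial is one of the form $\sum a_ix^{p^i}$.

\begin{theorem}\label{thm-main}
For every $d$ there is a number $q_0(d)$ with the following property. Let $q\ge q_0(d)$ be a power of an odd prime $p$, and let $P\in\gf_q[x]$ be a polynomial of degree at most $d$ that represents a Paley type set $D$.
\begin{itemize}
\item[(i)] If $p\nmid\deg P$, then either $D=a\square$, or $p=3$ and $D=a\calD_n(\square,u)$ with $n\in\{5,7\}$ and $\gcd(n,q^2-1)=1$. Here $a,u\in\gf_q^*$.
\item[(ii)] Suppose that $P=\phi(x^2)$, where $\phi$ is a permutation polynomial composed of linear, additive and Dickson polynomials. Suppose also that $p\ge5$, or that all the Dickson factors are power maps. Then $D=L(\square)$ for an additive permutation polynomial $L$.
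\end{itemize}
\end{theorem}

Together with~\cite{DPW13,DY06,Pal33}, part (i) gives the following characterization.

\begin{corollary}\label{coro-main}
Let $q=p^m\equiv3\pmod4$ and $q\ge q_0(2d)$. Let $f$ be a permutation polynomial of $\gf_q$ of degree $d$ prime to $p$, with $f(0)=0$. Then $f(\square)$ is a skew Hadamard difference set if and only if it is a nonzero scalar multiple of $\square$, of $\calD_5(\square,u)$ with $p=3$, or of $\calD_7(\square,u)$ with $p=3$ and $3\nmid m$, where $u\in\gf_q^*$.
\end{corollary}

For the rest of this section, $P$ and $D$ are as in (i) or (ii), and $q$ is large. In case (ii), a factor $x^p$ can be moved to the inside of $\phi$, where it preserves $\square$. So we assume that $\phi$ is separable. Each factor of $\phi$ then has solvable monodromy, is tame over finite points, and has at $\infty$ an inertia group of odd order with slopes at most $1$. These properties pass to compositions. For the slopes, this is because the Herbrand function of a local extension, from the base to the top field, is at least the identity. In case (i), $P$ has solvable monodromy by Lemma~\ref{lem-solv}.

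Let $F(x)=|P^{-1}(x)\cap\gf_q|-1$. This function is $1$ on $D$, $0$ at $0$, and $-1$ elsewhere. Thus
\begin{equation}\label{eqn-flat}
\sum_{x\in\gf_q}F(x)\psi(\beta x)=\pm\gamma\qquad(\beta\ne0).
\end{equation}
Applying the automorphisms of $\mathbb Q(e^{2\pi i/p})$ and inverting the Fourier transform, we obtain the well-known multiplier property
\begin{equation}\label{eqn-mult}
F(cx)=\chi(c)F(x)\qquad(c\in\gf_p^*).
\end{equation}
We first replace $P$ by a canonical polynomial.

\begin{lemma}\label{lem-red}
There is an odd exceptional polynomial $f\in\gf_q[w]$ with $\deg f\le d$ such that $D=f(\square)$ and the following hold.
\begin{itemize}
\item[(a)] The $\Qt$-sheaf $f_*\calL_\chi$ is irreducible.
\item[(b)] For each $c\in\gf_p^*$ there is $b\in k$ with $f(bw)=cf(w)$.
\item[(c)] The polynomial $f$ has solvable monodromy, is tame over finite points, and has at $\infty$ an inertia group of odd order with slopes at most $1$.
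\item[(d)] In case (i), $p\nmid\deg f$. In case (ii), if all Dickson factors are power maps, the monodromy group of $f$ has odd order.
\end{itemize}
\end{lemma}

\begin{proof}
Let $H$ be the monodromy group of $P$, let $\sigma H$ be the Frobenius coset, and put $\xi=\pi_P-1$. By Chebotarev's theorem, $\xi=\pm1$ on $\sigma H$. On this coset, $\xi=\sum c_\theta\tilde\theta$, where $\theta$ runs over the $\sigma$-stable constituents of $\xi|_H$, $\tilde\theta$ is an extension of $\theta$, and the $c_\theta$ are cyclotomic integers. Orthogonality gives $\sum|c_\theta|^2=1$, and this persists under Galois conjugation. So exactly one $c_\theta$ is nonzero, and it is a root of unity. After twisting $\tilde\theta$ by a character of the Galois group of $\gf_q$, we have $\tilde\theta=\xi$ on the Frobenius coset. By uniqueness, $\theta$ is real.

Let $I$ be an inertia group at $\infty$, normalized by $\sigma$. The degree of $P$ is even. (In case (i), $\sigma$ may be taken to act on the roots as multiplication by $q$ modulo $\deg P$, and it has two fixed points.) In case (i) the group $I$ is cyclic and regular, and in case (ii) we have $\pi_P=(1+\chi)\pi_\phi$ on $I$. In both cases the only real constituent of $\xi|_I$ is the quadratic character $\chi$, and it occurs once. Hence $\xi\chi$ has nonzero mean on $\sigma I$, and so $\chi$ occurs in $\theta|_I$. As $\theta$ is real, its degree is odd.

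We claim that $\tilde\theta$ is induced from a character of order at most $2$. Let $\bar H$ be the image of $H$ in this representation, and suppose that $\theta(1)>1$. If $K\le\bar H$ is characteristic of odd order, the sum of $\tilde\theta$ over $\sigma K$ is odd. So $K$ has a nonzero fixed vector, and $K=1$. The Fitting subgroup of $\bar H$ is therefore a $2$-group. It is abelian because $\theta(1)$ is odd, and it is not scalar because $\bar H$ is solvable and nonabelian. The group $\bar H$ permutes its isotypic components transitively. Each element of the Frobenius coset has nonzero trace, so it fixes a component, and hence exactly one. Thus $\tilde\theta$ is induced along an exceptional cover from a representation of smaller odd degree, whose traces on the Frobenius coset are again $\pm1$. Repeating this step, we find
$$
\tilde\theta=f_*\calM
$$
for an exceptional cover $f:Y\to\bbA^1$ and a rank one sheaf $\calM$ of order at most $2$.

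The sheaf $\theta$ is a nonconstant summand of $P_*\Qt$, so it is acyclic. If $\calM$ has $s$ finite singularities, (\ref{eqn-gos}) gives $2-2g_Y-c_Y-s=0$. If $c_Y=2$, the two points at infinity have different ramification indices, because $\deg f$ is odd. Both would then be rational, contradicting exceptionality. So $g_Y=0$ and $c_Y=s=1$. In a suitable coordinate $w$ on $Y$, the map $f$ is a polynomial and $\calM=\calL_\chi$. Averaging over Frobenius elements at each rational point gives $F(f(w))=\chi(w)$ for all $w\in\gf_q$. This proves $f(0)=0$, $D=f(\square)$ and (a).

By (\ref{eqn-mult}) and Chebotarev's theorem, $\theta$ is isomorphic to its pullback by $x\mapsto cx$. Over $k$, the pair $(Y,\calM)$ was constructed from $\theta$ alone, uniquely up to isomorphism. So $x\mapsto cx$ lifts to an automorphism of $Y$ fixing $0$ and $\infty$, which is (b). For $c=-1$, every exponent $i$ of $f$ satisfies $b^i=-1$. One of these exponents is odd, so all of them are, and $f$ is odd.

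The splitting field of $f(w)-x$ over $k(x)$ lies in that of $P(w)-x$, and $\pi_f=\theta\chi$ on $I$. In case (i) it follows that $p\nmid\deg f$, and (c) follows from Theorem~\ref{thm-fgs}. In case (ii), $\theta$ is a summand of $\phi_*\calL_\chi$, since $\chi$ occurs in $\theta|_I$. So $\pi_f|_I$ is a summand of $\pi_\phi|_I$, and (c) follows. Finally, if all Dickson factors are power maps, then $H$ has a normal Sylow $2$-subgroup. It acts trivially on every transitive $H$-set of odd size, which completes (d).
\end{proof}

\subsection{The monodromy group and its lattice}

Let $f$ be as in Lemma~\ref{lem-red}, and let $V=T(f_*\calL_\chi)$. This representation is irreducible. By Theorem~\ref{thm-sp}, its restriction to $I_\infty$ is the sum of the following characters, where $e_w$ is the ramification index of $f$ at $w$:
\begin{equation}\label{eqn-inf}
\eta\quad(\eta^{e_0}=\chi),\qquad\qquad \calL_{\psi(f(w)\beta)}\otimes\eta\quad(w\ne0,\ \eta^{e_w}=1,\ \eta\ne1).
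\end{equation}
In particular $\dim V=1+\deg f'$ is odd. Let $G$ be the Zariski closure of the image of the Galois group of $k(\beta)$ in ${\rm GL}(V)$.

\begin{lemma}\label{lem-fin}
The group $G$ is finite.
\end{lemma}

\begin{proof}
Divide Frobenius by $\gamma$. On the open set where it is lisse, the Fourier transform of $f_*\calL_\chi$ is then pure of weight $0$, and by (\ref{eqn-flat}) it has trace $\pm1$ at all nonzero rational points. Its rank, number of singularities and Swan conductors are bounded in terms of $d$~\cite{Lau87}. By Deligne~\cite{Del80}, the identity component $G^0$ is semisimple, and the mean fourth power of the absolute values of these traces is $M+O_d(q^{-1/2})$. Here $M$ is the trace of a Frobenius element $\sigma$ on the $G$-invariants of $(V\otimes V^\vee)^{\otimes2}$, and the estimate holds for every complex embedding.

Since $G$ is irreducible and $G^0$ is semisimple, some power of $\sigma$ is a scalar multiple of an element of $G$. So $M$ is a sum of roots of unity. All conjugates of $M-1$ have absolute value less than $1$, and hence $M=1$.

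Now work over $\mathbb C$. Choose a maximal compact subgroup $K$ of $G$, and a unitary representative $\sigma$ of the Frobenius coset that normalizes $K$. Then $\int_K|\tr(\sigma g)|^4\,dg=M=1$, while $\int_K|\tr(\sigma g)|^2\,dg=1$ by irreducibility. Thus $|\tr(\sigma g)|=1$ on $K$, and by Zariski density
$$
\tr(\sigma g)\,\tr\big((\sigma g)^{-1}\big)=1\qquad(g\in G).
$$
An invertible regular function on a connected semisimple group is constant. Therefore $\tr(\sigma gh)=\tr(\sigma g)$ for all $g\in G$ and $h\in G^0$. The coset $\sigma G$ spans ${\rm End}(V)$, so $G^0=1$.
\end{proof}

We now use coefficients in $\calO$. Let $\Lambda=H^1_c(\Gm,\calL_\chi\otimes\calL_{\psi(\beta f)})$, and let $W=T(f_*\gf)$. For a lattice with a nondegenerate form we write $\Lambda^*$ for the dual lattice.

\begin{lemma}\label{lem-lat}
The module $\Lambda$ is a $G$-stable lattice in $V$. It has an invariant symmetric form with $\Lambda^*/\Lambda\cong\gf$ and $\Lambda/2\Lambda^*\cong W$. Thus there is an exact sequence
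\begin{equation}\label{eqn-ext}
0\to\gf\to\Lambda/2\Lambda\to W\to0.
\end{equation}
If $\calA$ is a tame nonconstant irreducible summand of $f_*\gf$ on which $\ev\ne0$, then (\ref{eqn-ext}) does not split over $T(\calA)$.
\end{lemma}

\begin{proof}
The sheaf $\calM=\calL_\chi\otimes\calL_{\psi(\beta f)}$ on $\Gm$ is wildly ramified at $\infty$, also modulo $2$. Its cohomology with compact support is therefore free, concentrated in degree $1$, and compatible with reduction. The local cohomology of $\calM$ vanishes at $\infty$. At $0$ it is $\calO/2\calO$, in degree $1$. So $\Lambda$ embeds in $H^1(\Gm,\calM)$ with cokernel $\gf$. Since $f$ is odd, the map $w\mapsto-w$ carries $\calM$ to its dual. Poincar\'e duality now gives an invariant form with $\Lambda^*=H^1(\Gm,\calM)$. It is symmetric because $V$ is irreducible of odd dimension.

Modulo $2$ the sheaf $\calL_\chi$ is constant. Removing the point $0$ from $\bbA^1$ therefore gives (\ref{eqn-ext}). The map $\Lambda/2\Lambda\to\Lambda^*/2\Lambda^*$ factors through $W$, and its kernel $2\Lambda^*/2\Lambda$ has dimension $1$. Hence $W=\Lambda/2\Lambda^*$.

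Let $\delta$ be the sheaf $\gf$ supported at $0$, and let $\calA'$ be the kernel of $\ev:\calA\to\delta$. The preimage of $T(\calA)$ in $\Lambda/2\Lambda$ is $T(\calA')$. The Fourier transform takes the exact sequence of perverse sheaves
$$
0\to\delta\to\calA'[1]\to\calA[1]\to0
$$
to a shifted exact sequence of ordinary sheaves on $\bbA^1$ whose first term is constant. A generic retraction onto a constant sheaf extends to all of $\bbA^1$. So if (\ref{eqn-ext}) split over $T(\calA)$, Fourier inversion would make $\delta$ a direct summand of $\calA'[1]$. This is impossible, as they lie in different degrees.
\end{proof}

Let $Z=G\cap\{\pm1\}$. We call a nontrivial irreducible submodule $U$ of $W$ {\em attached} if (\ref{eqn-ext}) does not split over $U$. The next theorem uses only that $G$ is finite and absolutely irreducible, that $\dim V$ is odd, and the first assertions of Lemma~\ref{lem-lat}. Its proof is in Appendix~\ref{sec-app}.

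\begin{theorem}\label{thm-group}
Suppose that $W$ is a semisimple $G$-module.
\begin{itemize}
\item[(i)] The kernel of $G$ on $W$ is $Z$.
\item[(ii)] Suppose that $W=W_1\oplus W_2$, where the kernel of $G$ on $W_1$ is larger than $Z$ and $W_2$ is a direct sum of attached modules. Then $G/Z$ is almost simple.
\item[(iii)] In the situation of (ii), let $U$ be attached, and suppose that the image of $G$ in ${\rm GL}(U)$ has order divisible by a prime $\ell\ge5$. Then the kernel of $G$ on $U$ is $Z$.
\end{itemize}
\end{theorem}

\subsection{Proof of the main theorem}

Let $\tau$ be a topological generator of a Sylow pro-$2$ subgroup of $I_\infty$. As $e_0$ is odd, (\ref{eqn-inf}) shows that $\tau$ has the eigenvalue $-1$ on $V$. It also shows that $\tau$ has the eigenvalue $1$ if $e_w$ has an odd prime divisor for some $w\ne0$. In that case $\tau$ is not a scalar on $V$.

\begin{proof}[Proof of Theorem~\ref{thm-main}(i)]
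If $f$ is linear, we are done. Otherwise write $f=h_1\circ\cdots\circ h_r$ with $h_i$ indecomposable and $h_i(0)=0$. Since $p\nmid\deg f$, a right factor of $f$ is determined by its degree, up to a linear polynomial. As $f$ is odd, it follows that every $h_i$ is odd. By Theorem~\ref{thm-fgs} and (\ref{eqn-scale}), after multiplying $f$ by a scalar we may take $h_i=\calD_{\ell_i}(x,u_i)$. Each $h_i$ permutes $\gf_q$, so $\ell_i\ge5$ whenever $u_i\ne0$. The direct image of $\calL_\chi$ under a power map is reducible, so $u_r\ne0$ by Lemma~\ref{lem-red}(a).

Let $f_1=h_1\circ\cdots\circ h_{r-1}$ and $W_1=T(f_{1*}\gf)$. By Lemmas~\ref{lem-mod2} and~\ref{lem-lat}, $W$ is semisimple, and it is the direct sum of $W_1$ and of attached modules. Put $n=\deg f$ and $n_1=\deg f_1$, and let $c$ generate the tame quotient of $I_0$. By Theorem~\ref{thm-sp}(ii), the eigenvalues of $c$ on $V$ are the $n$-th roots of $-1$, while $c^{n_1}$ is trivial on $T(f_{1*}\calO)$. So $c^{n_1}$ is trivial on $W_1$ and is not a scalar on $V$. Theorem~\ref{thm-group}(ii) shows that $G/Z$ is almost simple.

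Collect the outer power maps, and write
$$
f=x^a\circ\calD_\ell(x,u)\circ f_2,\qquad a\ge1\textrm{ odd},\quad \ell\ge5,\quad u\ne0.
$$
Let $\calB$ be a dihedral summand of $\calD_\ell(x,u)_*\calO$, with singularities $\pm x_1$. Let $\calA$ be its direct image under $x^a$, and put $U=T(\calA/2\calA)$. The proof of Lemma~\ref{lem-mod2}, applied to $x^a\circ\calD_\ell(x,u)$, shows that $\calA/2\calA$ is irreducible with $\ev\ne0$. So $U$ is attached. The order of $c$ on $U$ is divisible by $\ell$, by Theorem~\ref{thm-sp}(ii). Hence Theorem~\ref{thm-group}(iii) shows that $G/Z$ acts faithfully on $U$.

Suppose that $a>1$. By Theorem~\ref{thm-sp}(i), the wild inertia at $\infty$ splits the lattice $T(\calA)$ into three parts, which belong to the points $0$ and $\pm x_1^a$. The element $\tau$ acts as $1$ on the first part and as $-1$ on the other two. So $\tau$ is trivial on $U$, and it is a scalar on $V$. But $f$ has a nonzero root, whose multiplicity is divisible by $a$. This is a contradiction.

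Thus $a=1$ and $\dim U=2$. By Dickson's classification of the subgroups of ${\rm PGL}_2$ in characteristic $2$, we have $G/Z\cong\SL_2(2^s)$ with $s\ge2$. Since $\dim V$ is odd, $G=Z\times\SL_2(2^s)$. Choose $e$ in the wild inertia at $\infty$ on which $\calL_{\psi(x_1\beta)}$ has a value with real part at most $-1/2$. By (\ref{eqn-inf}), each of the points $\pm x_1$ accounts for at least $(\ell-1)n/(2\ell)$ of the $n$ dimensions of $V$. Therefore
$$
\tr(e\mid V)\le-\frac{(\ell-1)n}{2\ell}+\frac n\ell=-\frac{\ell-3}{2}\cdot\frac n\ell .
$$
Every irreducible character of $\SL_2(2^s)$ has absolute value at most $2$ on nonidentity elements. Hence $(\ell-3)(n/\ell)\le4$. As $n/\ell$ is odd, we get $n=\ell\in\{5,7\}$ and $f=\calD_\ell(x,u)$.

Finally, the coefficients of $x^\ell$ and $x^{\ell-2}$ in $f$ are nonzero. So in Lemma~\ref{lem-red}(b) we have $b^2=1$ and $c=\pm1$, which forces $p=3$.
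\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(ii)]
We first show that the monodromy group of $f$ has odd order. By Lemma~\ref{lem-red}(d) we may assume that $p\ge5$. The orbits of the subgroup generated by all $2$-elements give a canonical decomposition $f=f_1\circ f_2$ over $\gf_q$, with $f_2(0)=0$. Here $f_1$ is the largest left factor whose monodromy group has odd order. Suppose that $\deg f_2>1$, and let $h$ be an indecomposable left factor of $f_2$. Its monodromy group $H$ has even order, and its inertia group $I$ at $\infty$ has odd order.

Suppose that $h$ is as in Theorem~\ref{thm-fgs}(ii). An involution of $H_1$ inverts some character $\lambda\ne1$ of $N$. Extend $\lambda$ to its stabilizer in $H$, trivially on the part lying in $H_1$, and view it as a sheaf on the corresponding cover $Y$ of $\bbA^1$. Its direct image is a nonconstant summand of $h_*\Qt$. So it is acyclic, and it has no $I$-invariants because $I$ is transitive. Thus $\lambda$ is wildly ramified at every point at infinity, and (\ref{eqn-gos}) gives $0\le2-2g_Y-2c_Y$. Hence $c_Y=1$, which means that $I$ is transitive on the $H$-orbit of $\lambda$. An element of odd order then inverts $\lambda$, which is impossible.

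So $h$ is, up to linear polynomials, $\calD_\ell(x,u)$ with $u\ne0$ and $\ell\ge5$. Counted with multiplicity, at least $\frac25\deg f_2$ zeros of $f_2'$ lie over each of the two critical values of $h$, and fewer than $\frac15\deg f_2$ lie elsewhere. Take a generator $c$ of $\gf_p^*$ in Lemma~\ref{lem-red}(b). As the decomposition is canonical, $f_2(bw)=b'f_2(w)$, where $c$ is a power of $b'$. Multiplication by $b'$ permutes the two critical values, so $b'^2=1$. This contradicts $p\ge5$.

The monodromy group of $f$ therefore has odd order. So $W$ is semisimple by Maschke's theorem, and all $e_w$ are odd. By Theorem~\ref{thm-sp}(i), $\tau$ is trivial on $T(f_*\calO)$, and hence on $W$. By Theorem~\ref{thm-group}(i), it is a scalar on $V$. It follows that $e_w=1$ for all $w\ne0$.

Suppose that $e_0>1$. The inertia group over $0$ is then generated by a single $e_0$-cycle. Suppose that two conjugates of this cycle have distinct supports $\Delta,\Delta'$ that meet. They generate a transitive group on $\Delta\cup\Delta'$, in which the stabilizer of a point of $\Delta\setminus\Delta'$ has an orbit containing $\Delta'$. This orbit contains more than half of the points, so it is self-paired. That cannot happen in a group of odd order. Hence the supports are blocks, and $f$ is a polynomial in $w^{e_0}$. This contradicts Lemma~\ref{lem-red}(a).

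Thus $f'$ is constant, and $T(f_*\Qt)=0$ by Theorem~\ref{thm-sp}(i). So $f_*\Qt$ is a sum of sheaves $\calL_{\psi(cx)}$, and $f$ is a Galois cover whose group is a $p$-group. Such a group acts on the affine line by translations. Since $f(0)=0$, the polynomial $f$ is additive.
\end{proof}

\section{Conclusions}\label{sec-con}

We have determined all skew Hadamard difference sets in $(\gf_q,+)$ that are represented by a polynomial of degree prime to $q$, when $q$ is large compared with the degree. Up to scalars they are the Paley, Ding--Yuan and Ding--Pott--Wang difference sets. We end with some remarks.
\begin{itemize}
\item[(1)] The proof accounts for the two Dickson families. For $f=\calD_\ell(x,u)$, the space $V$ is an irreducible representation of $\SL_2(2^s)$ of odd dimension $\ell$, so $\ell=2^s\pm1$. The orders $5$ and $7$ correspond to characters of $\SL_2(4)$ and $\SL_2(8)$ whose values on elements of order $3$ are $-1$ and $-2$.
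\item[(2)] We have not settled all degrees divisible by $p$. For example, Theorem~\ref{thm-main}(ii) leaves open the compositions of additive polynomials with Dickson polynomials of nonzero parameter in characteristic $3$. It also leaves open the other wildly ramified exceptional polynomials, for which see~\cite{Fan26,GZ10}. What is missing is an analogue of Lemma~\ref{lem-mod2} and of the element $c^{n_1}$.
\item[(3)] We have not estimated $q_0(d)$. Some bound on the degree is needed, since every Paley type set is represented by some polynomial. The degrees of the Ree--Tits polynomials of~\cite{DWX07} grow with $q$, so that family lies outside the range of our theorem.
\end{itemize}

\appendix
\section{Appendix}\label{sec-app}

Here we prove Theorem~\ref{thm-group}. Write $\langle\ ,\ \rangle$ for the form on $\Lambda$, and choose $v\in\Lambda$ with $\Lambda^*=\Lambda+\calO\frac v2$. Then $v$ spans the trivial submodule in (\ref{eqn-ext}). The lattice $\Lambda^*$ is not integral, because it properly contains its dual. Hence $\langle\frac v2,v\rangle$ is a unit.

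\begin{proof}[Proof of Theorem~\ref{thm-group}(i)]
Let $Q$ be the kernel of $G$ on $W$. It is finite and acts unipotently on $\Lambda/2\Lambda$, so it is a normal $2$-subgroup. Since $\dim V$ is odd, Clifford's theorem shows that $V|_Q$ involves an odd number of distinct characters, all linear and conjugate under $G$. This set is closed under inversion, so one of them is real. Then all are real, and $Q$ is elementary abelian.

Let $g\in Q$ and $x\in\Lambda$, and put $y=(x-gx)/2$. Since $g$ is trivial on $\Lambda/2\Lambda^*$, we have $y\in\Lambda^*$. As $y$ is an orthogonal projection of $x$, we get $\langle y,y\rangle=\langle y,x\rangle\in\calO$. If $y\notin\Lambda$, then $\Lambda^*=\Lambda+\calO y$ would be integral. So all the projections $(1-g)/2$ preserve $\Lambda$, and $\Lambda$ is the orthogonal sum of its $Q$-isotypic parts. The group $G$ permutes these parts transitively, while $\Lambda^*/\Lambda$ has length $1$. There is therefore only one part, and $Q=Z$.
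\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-group}(ii)]
A normal $2$-subgroup of $G$ acts trivially on the semisimple module $W$, so it lies in $Z$ by (i). A normal subgroup of odd order fixes $v$ modulo $2$. It then has a nonzero fixed vector in $V$, and so it is trivial. Since $-1$ has determinant $-1$, it lies in no perfect subgroup. The generalized Fitting subgroup of $G$ is therefore $Z\times E$, where $E$ is a direct product of nonabelian simple groups, the components. It contains its centralizer, so every normal subgroup of $G$ not contained in $Z$ contains a component. In particular, some component $L$ acts trivially on $W_1$. We must show that $E=L$.

Let $U$ be an attached module on which $E$ acts nontrivially. The class of (\ref{eqn-ext}) in $H^1(G,U^\vee)$ is nonzero, and by the inflation-restriction sequence it remains nonzero on $E$. By the K\"unneth formula, an irreducible $E$-module with nonzero $H^1$ is nontrivial on only one component. The $E$-constituents of $U$ are conjugate under $G$, so each of them is nontrivial on only one component. The same formula shows that the class remains nonzero on some component.

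Let $\theta$ be an irreducible constituent of $V|_E$ that is nontrivial on $L$. Suppose that it is also nontrivial on another component. As $\theta$ is a tensor product, some composition factor of its reduction modulo $2$ is nontrivial on both. This factor does not occur in $W_1$, so it occurs in an attached module, which we have just excluded. Hence each irreducible constituent of $V|_E$ is nontrivial on exactly one component, and all components are conjugate to $L$. Moreover, $L$ acts nontrivially on some attached module. So (\ref{eqn-ext}) is nonsplit over some component, and hence over every component.

Suppose that $L'\ne L$ is a component. It acts trivially on the submodule $[\Lambda,L]$ spanned by all $gx-x$ with $g\in L$ and $x\in\Lambda$. Since (\ref{eqn-ext}) does not split over $L$, every $L$-invariant linear form on $\Lambda/2\Lambda$ vanishes on $v$. So $v=x+2x'$ with $x\in[\Lambda,L]$ and $x'\in\Lambda$. The vector $\frac x2=\frac v2-x'$ lies in $\Lambda^*$ and is fixed by $L'$. Also $\langle\frac x2,v\rangle$ is a unit, because $\langle x',v\rangle\in2\calO$. Pairing with $\frac x2$ thus splits (\ref{eqn-ext}) over $L'$, a contradiction. Hence $E=L$.
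\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-group}(iii)]
Suppose that the kernel of $G$ on $U$ is larger than $Z$. Then it contains $Z\times L$. There is no nonzero $G$-equivariant homomorphism from $Z\times L$ to $U^\vee$, since $L$ is perfect and $U$ is nontrivial and irreducible. Hence $H^1(X,U^\vee)\ne0$, where $X=G/(Z\times L)$ is a subgroup of ${\rm Out}(L)$.

The group ${\rm Out}(L)$ is supersolvable, or it is the direct product of $S_4$ and a cyclic group~\cite[Theorem 2.5.12 and Chapter 5]{GLS98}. So $X$ is solvable, and it acts on each of its chief factors of even order through a subgroup of $S_3$. Let $C$ be the kernel of $X$ on $U$. The group $X/C$ has a nontrivial normal subgroup of odd order, so $H^1(X/C,U^\vee)=0$. There is therefore a nonzero equivariant homomorphism $C\to U^\vee$. It follows that $U^\vee$ is a constituent of a chief factor of $X$ of even order, after extension of scalars. Thus $|X/C|$ divides $6$, contrary to the hypothesis.
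\end{proof}

\end{document}
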